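\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\slashed\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Energy identity with arbitrary boundary values]{Energy identity for approximate Dirac-harmonic maps from surfaces with arbitrary boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

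\begin{abstract}
We study approximate Dirac-harmonic maps of bounded energy from a compact surface with boundary, without imposing any boundary condition. The error terms need only be bounded in $L^p\times L^q$, $1<p\le2$, $q>4/3$, with respect to a complete metric of Poincar\'e type. We prove an exact energy identity. It involves finitely many spheres, countably many solutions on the half-plane, and the energy lost by a linear problem with the same data. For errors bounded in the ordinary spaces $L^p\times L^q$, it follows that the spheres account for all the lost energy if and only if the Dirichlet data converge in $H^{1/2}$ and the chiral data converge in $W^{-1/4,4}$. In that case the maps converge uniformly to the bubble tree if and only if their boundary values converge uniformly. In particular, for fixed data there are no necks at the boundary.
\end{abstract}
\maketitle

\section{Introduction}

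Dirac-harmonic maps \cite{CJLW1,CJLW2} are the critical points of a conformally invariant action, which couples the Dirichlet energy of a map from a surface with the Dirac action of a spinor along that map. Boundary value problems and heat flows for this action produce sequences that solve the equations only up to an error. Such a sequence need not converge, and one wants to know where its energy goes. For fixed smooth boundary data, Jost, Liu and Zhu \cite{JLZ} showed that the missing energy is carried by Dirac-harmonic spheres, even when these form at the boundary. Here we answer the question with no boundary condition at all. We compute the loss of energy exactly, and we deduce a necessary and sufficient condition for the spheres to account for it.

Let $(M,g)$ be a compact connected oriented surface with smooth nonempty boundary and a fixed spin structure. We write $M^\circ$ for its interior, $\Sigma M$ for the spinor bundle and $\p=e_\mu\cdot\nabla_{e_\mu}$ for the Dirac operator. On the Euclidean plane we use the representation
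\begin{equation}\label{cliff}
e_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad e_2=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad
\p\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}=2\begin{pmatrix}\db\psi_2\\-\partial\psi_1\end{pmatrix}.
\end{equation}
Let $N\subset\R^K$ be a closed Riemannian manifold, with second fundamental form $A(X,Y)=(D_XY)^\perp$ and curvature tensor $R^N$. For $\phi:M\to N$ and a section $\psi$ of $\Sigma M\otimes\phi^*TN\subset\Sigma M\otimes\R^K$, the action is $\int_M|d\phi|^2+\langle\psi,\slashed D\psi\rangle$, where $\slashed D$ is the Dirac operator along $\phi$. Put
\[
\mathcal R(\phi,\psi)=\tfrac12(R^N)^m_{\ lij}\langle\psi^i,\nabla\phi^l\cdot\psi^j\rangle\,\partial_{y^m}.
\]
A pair $(\phi,\psi)\in W^{1,2}\times L^4$ is an \emph{approximate Dirac-harmonic map} with errors $\tau,h\in L^1_{loc}(M^\circ)$ if
\begin{equation}\label{system}
\Delta\phi-A(d\phi,d\phi)-\mathcal R(\phi,\psi)=\tau,\qquad \p\psi-A(d\phi(e_\mu),e_\mu\cdot\psi)=h
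\end{equation}
in the sense of distributions on $M^\circ$. It is Dirac-harmonic if $\tau=h=0$, and trivial if $\phi$ is constant and $\psi=0$. The energies are
\[
E(\phi;U)=\int_U|\nabla\phi|^2,\qquad E(\psi;U)=\int_U|\psi|^4,\qquad E(\phi,\psi;U)=E(\phi;U)+E(\psi;U),
\]
and $U$ is omitted when it is the whole domain. We fix one of the two chiral boundary operators $\cB=\frac12(\mathrm{Id}\pm\vec n\cdot G)$, where $\vec n$ is the outward unit normal and $G=ie_1\cdot e_2$.

For harmonic and approximate harmonic maps, the energy identity and the no neck property in the interior go back to \cite{Parker,DT,QT}. Wang, Wei and Zhang \cite{WWZ} proved both for tension fields bounded in $L^p$, $p>1$. Huang and Wang \cite{HW} treated the Dirichlet problem, for boundary data that are equicontinuous and equi-integrable in $H^{1/2}$. For Dirac-harmonic maps the energy identity is due to \cite{CJLW1,Zhao}, and the interior theory of approximate solutions is in \cite{JLZint}. The result closest to ours is \cite[Theorem 1.1]{JLZ}. It gives the energy identity up to the boundary for errors bounded in $L^2\times L^4$ and fixed data $\phi_n|_{\partial M}\in C^{2+\alpha}$, $\cB\psi_n|_{\partial M}\in C^{1+\alpha}$. Whether the spheres formed at the boundary are attached to the limit map is left open in \cite[Remark 1.2]{JLZ}. An energy identity at the boundary for stationary Lorentzian targets is proved in \cite{ALZ}.

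We need some notation to state the results. By conformal invariance we may assume that $g$ is a flat product metric near $\partial M$. Let $d$ be the distance to $\partial M$. The metric $d^{-2}g$ on $M^\circ$ is complete, and it is hyperbolic near $\partial M$. We denote its distance function by $\varrho$ and its open balls by $B_R(x)$. Our hypothesis is
\begin{equation}\label{hyp}
E(\phi,\psi)+\|d^{\,2-\frac2p}\tau\|_{L^p(M)}+\|d^{\,\frac32-\frac2q}h\|_{L^q(M)}\le\Lambda,\qquad 1<p\le2,\quad q>\tfrac43 .
\end{equation}
These are the $L^p$ and $L^q$ norms of the errors with respect to $d^{-2}g$. The powers of $d$ are positive, so \eqref{hyp} is weaker than a bound in $L^p(M)\times L^q(M)$.

In a conformal coordinate, the \emph{blow-up} of $(\phi,\psi)$ with centre $y$ and scale $\lambda$ is the pair $(\phi(y+\lambda z),\lambda^{1/2}\psi(y+\lambda z))$. The \emph{boundary blow-up} at a point $x$ close to $\partial M$ is the blow-up whose centre is the boundary point nearest to $x$ and whose scale is $d(x)$. As $d(x)\to0$, its domain exhausts the upper half-plane $\R^2_+$, and $B_R(x)$ becomes the hyperbolic disc of radius $R$ about $i$.

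The \emph{linear part} of $(\phi,\psi)$ is the pair $(\hat\phi,\hat\psi)$, with values in $\R^K$ and $\Sigma M\otimes\R^K$, that solves
\begin{equation}\label{linear}
\Delta\hat\phi=\tau,\quad\p\hat\psi=h\quad\text{in }M^\circ,\qquad\hat\phi=\phi,\quad\cB\hat\psi=\cB\psi\quad\text{on }\partial M .
\end{equation}
The boundary conditions mean that $w=\phi-\hat\phi$ and $v=\psi-\hat\psi$ satisfy
\begin{equation}\label{class}
\nabla w\in L^2,\quad w/d\in L^2,\qquad v\in L^4,\quad\nabla v\in L^{4/3},\quad\cB v=0 .
\end{equation}
The same definition is used on $\R^2_+$. Thus the linear part depends only on the errors and the boundary values. For a Dirac-harmonic map it is the harmonic extension of these boundary values.

\begin{thm}\label{main}
Let $(\phi_n,\psi_n)$ be approximate Dirac-harmonic maps from $M$ to $N$, with errors $(\tau_n,h_n)$, that satisfy \eqref{hyp}. After passing to a subsequence, they converge weakly in $W^{1,2}\times L^4$ to an approximate Dirac-harmonic map $(\phi,\psi)$, and there exist
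\begin{itemize}
\item[(1)] finitely many nontrivial Dirac-harmonic spheres $(\sigma^i,\xi^i)$, which are weak limits of blow-ups with centres $y^i_n$ and scales $\lambda^i_n=o(d(y^i_n))$,
\item[(2)] at most countably many approximate Dirac-harmonic maps $(\beta^j,\zeta^j)$ on $\R^2_+$, $j\ge1$, which are weak limits of boundary blow-ups at points $x^j_n$ with $d(x^j_n)\to0$ and $\varrho(x^j_n,x^k_n)\to\infty$ for $j\ne k$,
\end{itemize}
such that
\begin{align}
\lim_{n\to\infty}E(\phi_n)&=E(\phi)+\sum_iE(\sigma^i)+\sum_{j\ge1}\big(E(\beta^j)-E(\hat\beta^j)\big)+\lim_{n\to\infty}E(\hat\phi_n-\hat\phi),\label{id1}\\
\lim_{n\to\infty}E(\psi_n)&=E(\psi)+\sum_iE(\xi^i)+\sum_{j\ge1}\big(E(\zeta^j)-E(\hat\zeta^j)\big)+\lim_{n\to\infty}E(\hat\psi_n-\hat\psi).\label{id2}
\end{align}
Both series converge absolutely. Moreover, let $x^0_n=x^0$ be a fixed point of $M^\circ$, and let $W_n=W_n(J,R)=M^\circ\setminus\bigcup_{0\le j\le J}B_R(x^j_n)$. Then
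\begin{equation}\label{tight}
\Xi(J,R):=\limsup_{n\to\infty}\Big(\|\nabla(\phi_n-\hat\phi_n)\|_{L^2(W_n)}+\|\phi_n-\hat\phi_n\|_{L^\infty(W_n)}+\|\psi_n-\hat\psi_n\|_{L^4(W_n)}\Big)
\end{equation}
tends to $0$ as $J,R\to\infty$. If $(\tau_n,h_n)$ is bounded in $L^p(M)\times L^q(M)$, then every $(\beta^j,\zeta^j)$ is Dirac-harmonic.
\end{thm}

The theorem yields an exact criterion for the usual energy identity. Put
\[
\sigma^i_n(z)=\sigma^i\big((z-y^i_n)/\lambda^i_n\big)-\sigma^i(\infty),
\]
multiplied by a fixed cut-off function equal to $1$ near $\lim_ny^i_n$. The weak trace $\cB\psi\in W^{-1/4,4}(\partial M)$ is defined in Lemma \ref{lin}.

\begin{thm}\label{crit}
In the situation of Theorem \ref{main}, the following are equivalent:
\begin{itemize}
\item[(a)] $\lim_nE(\phi_n)=E(\phi)+\sum_iE(\sigma^i)$ and $\lim_nE(\psi_n)=E(\psi)+\sum_iE(\xi^i)$;
\item[(b)] $(\hat\phi_n,\hat\psi_n)\to(\hat\phi,\hat\psi)$ strongly in $W^{1,2}(M)\times L^4(M)$.
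\end{itemize}
If $(\tau_n,h_n)$ is bounded in $L^p(M)\times L^q(M)$, they are also equivalent to
\begin{itemize}
\item[(c)] $\phi_n\to\phi$ in $H^{1/2}(\partial M)$ and $\cB\psi_n\to\cB\psi$ in $W^{-1/4,4}(\partial M)$.
\end{itemize}
Whenever {\rm(a)} holds,
\begin{equation}\label{noneck}
\Big\|\phi_n-\phi-\sum_i\sigma^i_n\Big\|_{L^\infty(M)}=\|\phi_n-\phi\|_{L^\infty(\partial M)}+o(1).
\end{equation}
If in addition the maps $\phi_n|_{\partial M}$ are continuous and converge uniformly, then $\phi\in C^0(M)$ and $\phi(M)\cup\bigcup_i\sigma^i(S^2)$ is connected.
\end{thm}

Since $L^2(\partial M)\subset W^{-1/4,4}(\partial M)$, we obtain in particular the following.

\begin{cor}\label{fixed}
Let $(\phi_n,\psi_n)$ have bounded energy, and errors bounded in $L^p(M)\times L^q(M)$ for some $p>1$ and $q>4/3$. Suppose that $\phi_n|_{\partial M}=\varphi\in H^{1/2}$ and $\cB\psi_n=\cB\chi\in L^2(\partial M)$ are fixed. Then a subsequence satisfies {\rm(a)}, and $\phi_n-\phi-\sum_i\sigma^i_n\to0$ uniformly on $M$. If $\varphi$ is continuous, then $\phi(M)\cup\bigcup_i\sigma^i(S^2)$ is connected.
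\end{cor}

This contains the energy identity of \cite{JLZ} and answers the question of \cite[Remark 1.2]{JLZ} in the affirmative. As far as we know, Theorem \ref{main} is new even for harmonic maps.

\begin{rem}
We give four examples on the unit disc. They use the notation $a=\psi_2$, $b=\bar\psi_1$ and the form \eqref{cx} of the equations.

(1) \emph{The last terms in \eqref{id1} and \eqref{id2} are needed.} Let $c$ be a unit speed geodesic and $u_n=n^{-1/2}\operatorname{Re}z^n$. Put $\phi_n=c(u_n)$, $a_n=n^{1/4}z^nc'(u_n)$ and $b_n=0$. These pairs are Dirac-harmonic, with $E(\phi_n)=\pi$ and $E(\psi_n)\to\pi/2$. Their energy on every ball $B_1(x)$ is $O(1/n)$, so all limits and blow-up limits are trivial.

(2) \emph{So is the series.} Compose a conformal map onto a hemisphere of $S^2$ with a divergent sequence of automorphisms of the disc, and take $\psi_n=0$. There is one nontrivial half-plane solution, and \eqref{id1} reads $4\pi=(4\pi-2\pi)+2\pi$.

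(3) \emph{Corollary \ref{fixed} fails for $p=1$ and for $q=4/3$.} Take a smooth nontrivial pair of small energy that is trivial near the boundary, with either $\psi=0$ or $\phi$ constant. Shrink it to a point. The norms $\|\tau\|_{L^1}$ and $\|h\|_{L^{4/3}}$ do not change, and the energy is lost although no sphere forms.

(4) \emph{The bound on $E(\psi_n)$ does not follow from the other bounds.} Let $\phi_n=\lambda_n/z$ in a stereographic chart of $S^2$, with $\lambda_n\to0$. Put $a_n=\lambda_n^{-1}\partial\phi_n$ and $b_n=0$. These pairs are Dirac-harmonic, $E(\phi_n)\le8\pi$, and the boundary values converge smoothly. But $|\psi_n|$ is comparable to $(|z|^2+\lambda_n^2)^{-1}$, so $E(\psi_n)\to\infty$.
\end{rem}

Without a boundary condition there is no regularity theory and no Pohozaev identity at the boundary, so the method of \cite{JLZ} is not available. Instead we treat $\partial M$ as the infinity of the complete surface $(M^\circ,d^{-2}g)$ and use only interior estimates. We extract profiles in the manner of \cite{BC,Gerard}. Away from the profiles, Hardy type inequalities show that the nonlinear terms are small in the dual norms, even though the energy there need not be small.

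The method requires an interior theorem for the exponents in \eqref{hyp}. For this we follow the strategy of \cite{WWZ}, and approximate the Hopf differential by a holomorphic function through an induction on the energy. Our two main steps differ from theirs: we split the fields by means of linear equations (Lemma \ref{local}), and we cut off the inner bubbles (Proposition \ref{poho}). We do not consider logarithmic refinements of the exponents $p=1$ and $q=4/3$.

The results apply to the global weak solution of the Dirac-harmonic map flow constructed in \cite{JLZflow}. As explained in \cite[Section 1]{JLZ}, there are times $t_n\to\infty$ at which the flow has bounded energy, fixed smooth boundary data, $h_n=0$ and $\tau_n\to0$ in $L^2$. By Corollary \ref{fixed}, a subsequence of the maps $\phi(\cdot,t_n)$ converges to its bubble tree uniformly on all of $M$.

Section 2 contains the local estimates, the linear theory and a Liouville theorem. In Section 3 we prove the interior theorem, and then Theorems \ref{main} and \ref{crit}.

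\medskip
\noindent\textbf{Notations:} $D_r(x)$ is an open Euclidean disc, $D_r=D_r(0)$, $D=D_1$ and $A_r=D_{2r}\setminus D_r$. We write $z=x+iy$, $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. We fix a radial function $\eta\in C_c^\infty(D_2)$ with $0\le\eta\le1$ and $\eta=1$ on $D$, and put $\eta_r(z)=\eta(z/r)$. Constants $C$ may depend on $M,N,p,q$ and $\Lambda$.

\section{Some basic lemmas}

Let $L$ be the integer chosen in the proof of Lemma \ref{neck}. It does not depend on $p$ or $q$. Put $\gamma=1/(2L)$, and fix $0<\alpha\le\gamma/2$ so small that
\[
p_0:=\frac2{2-\alpha}\le p,\qquad q_0:=\frac4{3-2\alpha}\le q .
\]
The Sobolev exponents of $p_0$ and $q_0$ are $s=2/(1-\alpha)>2$ and $t=4/(1-2\alpha)\ge2s$. We measure the errors by
\[
\delta(U)=\|\tau\|_{L^{p_0}(U)}+\|h\|_{L^{q_0}(U)} .
\]
A blow-up at scale $r$ preserves the energies and multiplies $\delta$ by $r^\alpha$.

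In a conformal coordinate we may take the metric to be Euclidean. Put $V=\partial\phi$, $a=\psi_2$ and $b=\bar\psi_1$. We extend $A$, $R^N$ and the inner product $(\cdot,\cdot)$ of $\R^K$ complex multilinearly, and let $R^N$ vanish on normal vectors. Let $\Pi$ be the orthogonal projection onto $T_\phi N$, and put
\[
\omega=\Pi\,d\Pi-d\Pi\,\Pi,\qquad\cD=\db+\omega_{\bar z}.
\]
The matrix $\omega$ is skew and $|\omega|\le C|\nabla\phi|$. The operator $\cD$ commutes with $\Pi$, and on tangent fields it equals $\Pi\db$. By \eqref{cliff},
\[
\langle\psi^i,\nabla\phi^l\cdot\psi^j\rangle=2\bar V^lb^ia^j-2V^l\bar a^i\bar b^j .
\]
Hence \eqref{system} becomes
\begin{equation}\label{cx}
4\cD V=R^N(b,a)\bar V+R^N(\bar b,\bar a)V+\tau,\qquad2\cD a=h_1,\qquad2\cD b=-\bar h_2 .
\end{equation}
In particular $-\Delta\phi=\Omega\cdot\nabla\phi-\tau$, where $\Omega$ is skew and $|\Omega|\le C(|\nabla\phi|+|\psi|^2)$. The nonlinear terms $\cF=\Delta\phi-\tau$ and $\cG=\p\psi-h$ satisfy
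\begin{equation}\label{FG}
|\cF|\le C(|\nabla\phi|+|\psi|^2)|\nabla\phi|,\qquad|\cG|\le C|\nabla\phi||\psi| .
\end{equation}

We begin with small energy regularity.

\begin{lem}\label{eps}
An approximate Dirac-harmonic map on $D$ with $\delta(D)<\infty$ belongs to $W^{2,p_0}_{loc}\times W^{1,q_0}_{loc}$. There is $\epsilon_0>0$ such that, if $E(\phi,\psi;D)\le\epsilon_0$, then
\begin{align*}
\|\phi-\phi_D\|_{W^{2,p_0}(D_{3/4})}&\le C\big(\|\nabla\phi\|_{L^2(D)}+\|\tau\|_{L^{p_0}(D)}\big),\\
\|\psi\|_{W^{1,q_0}(D_{3/4})}&\le C\big(\|\psi\|_{L^4(D)}+\|h\|_{L^{q_0}(D)}\big),
\end{align*}
where $\phi_D$ is the mean value of $\phi$. A nontrivial Dirac-harmonic sphere has energy greater than $\epsilon_0$.
\end{lem}

\begin{proof}
Let $u\in W^{1,2}(D)$ solve $-\Delta u=\Omega\cdot\nabla u+f$, with $\Omega\in L^2$ skew and $f\in L^{p_0}$. By \cite[Theorem 1.1]{ST}, $u\in W^{2,p_0}_{loc}$, and
\[
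\|u\|_{W^{2,p_0}(D_{3/4})}\le C(\|f\|_{L^{p_0}}+\|u\|_{L^1})
\]
if $\|\Omega\|_{L^2}$ is small. Taking $u=\phi-\phi_D$ gives the assertions about $\phi$.

Let $\cC$ be the Cauchy transform, so that $\db\cC=\mathrm{Id}$. For $1<r<2$ it maps $L^r(\C)$ to $L^{2r/(2-r)}(\C)$, and $\nabla\cC$ is bounded on $L^r$. Consequently
\begin{equation}\label{contr}
u\mapsto\cC(\Theta u)\text{ is a contraction of }L^4,\ L^s\text{ and }L^t\text{ if }\|\Theta\|_{L^2}\text{ is small.}
\end{equation}
For a cut-off function $\vartheta$ we have
\[
\vartheta a=\cC\big(-\omega_{\bar z}\vartheta a+\tfrac12\vartheta h_1+a\db\vartheta\big).
\]
The Neumann series for this equation converges in both $L^4$ and $L^t$. This bounds $\vartheta a$ in $L^t$, and then in $W^{1,q_0}$. The same applies to $b$. For the last assertion, apply the scaled estimates on $D_R$ and let $R\to\infty$.
\end{proof}

By a covering argument, the estimates hold on compact subsets of any domain. The regularity also shows that $\tau$ and $h$ are tangent to $N$.

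For a Dirac-harmonic map, the quadratic differential
\[
T=4(V,V)+(b,\partial a)-(a,\partial b)
\]
is holomorphic \cite{CJLW2}. For approximate solutions we measure the failure of this by
\[
\cT(X)=\int T\,\db X,\qquad X\in C^1_c .
\]
For the exponents in \eqref{hyp}, the products $\tau\cdot\nabla\phi$ and $h\cdot\nabla\psi$ need not be integrable. Thus the usual derivation of the Pohozaev identity is not available. If the energy on $D$ is at most $\Lambda$, then \eqref{FG} and the interior $W^{1,4/3}$ estimate for $\p$ give the crude bound
\begin{equation}\label{crude}
\|T\|_{L^1(D_{1/2})}\le C(1+\delta(D)).
\end{equation}

\begin{lem}\label{local}
For $\epsilon_0$ small enough, the following holds. If $E(\phi,\psi;D)\le\epsilon_0$ and $\delta=\delta(D)\le1$, then $|\cT(X)|\le C\delta\|\nabla X\|_{L^\infty}$ for all $X\in C^1_c(D_{1/2})$.
\end{lem}

\begin{proof}
Regard \eqref{cx} as three real linear equations, whose coefficients $\omega$ and $R^N(b,a)$ are given. By \eqref{contr} they have solutions $V_1,a_1,b_1$ on $D_{3/4}$ with
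\begin{equation}\label{small}
\|V_1\|_{L^s}+\|a_1\|_{W^{1,q_0}}+\|b_1\|_{W^{1,q_0}}\le C\delta .
\end{equation}
The equations commute with $\Pi$ and the errors are tangent. After applying $\Pi$, which preserves \eqref{small}, we may therefore assume that $V_1,a_1,b_1$ are tangent. Then $V_0=V-V_1$, $a_0=a-a_1$ and $b_0=b-b_1$ are tangent, and
\[
4\cD V_0=R^N(b,a)\bar V_0+R^N(\bar b,\bar a)V_0,\qquad\cD a_0=\cD b_0=0 .
\]
By Lemma \ref{eps} the coefficients lie in $L^s(D_{3/4})$, and $s>2$. A finite bootstrap gives $V_0,a_0,b_0\in W^{1,s}(D_{1/2})\subset L^\infty$. Put
\[
T_0=4(V_0,V_0)+(b_0,\partial a_0)-(a_0,\partial b_0).
\]
By \eqref{small} and Lemma \ref{eps}, $\|T-T_0\|_{L^1(D_{1/2})}\le C\delta$.

We now compute $\db T_0$. Since $\omega$ and $R^N(\bar b,\bar a)$ are skew,
\[
4\db(V_0,V_0)=2\big(R^N(b,a)\bar V_0,V_0\big).
\]
For functions in $W^{1,2}$ we have, in the sense of distributions,
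\[
\db(b_0,\partial a_0)-\partial(b_0,\db a_0)=(\db b_0,\partial a_0)-(\partial b_0,\db a_0).
\]
The vectors $\db a_0=A(\bar V,a_0)$ and $\db b_0=A(\bar V,b_0)$ are normal, so $(b_0,\db a_0)=0$. By the Gauss equation, the right hand side equals
\[
\big(A(\bar V,b_0),A(V,a_0)\big)-\big(A(V,b_0),A(\bar V,a_0)\big)=\big(R^N(\bar V,V)a_0,b_0\big)=-\big(R^N(b_0,a_0)\bar V,V\big).
\]
Exchanging $a_0$ and $b_0$ changes the sign. Hence
\[
\db T_0=2\big(R^N(b,a)\bar V_0,V_0\big)-2\big(R^N(b_0,a_0)\bar V,V\big).
\]
By \eqref{small} and H\"older's inequality, $\|\db T_0\|_{L^1(D_{1/2})}\le C\delta$. The lemma follows.
\end{proof}

Next we prove a decay estimate on annuli. It is of the three circle type used in \cite{QT,JLZint}. Put
\[
\cE(r)=\|\nabla\phi\|_{L^2(A_r)}+\|\psi\|_{L^4(A_r)},\qquad\cP(r)=\int_{A_r}T\,z\,\db\eta_r .
\]
Both quantities are scale invariant. If the fields are defined on the whole disc, then $\cP(r)=\cT(z\eta_r)$.

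\begin{lem}\label{neck}
There is $\epsilon_1\in(0,1)$ with the following property. Let $(\phi,\psi)$ be an approximate Dirac-harmonic map on $U=D_2\setminus\overline{D_\lambda}$. Suppose that, for some $Q\ge0$ and $0\le\nu\le\gamma$,
\[
\cE(r)\le\epsilon_1,\qquad|\cP(r)|^{1/2}+r^\alpha\delta(U)\le Qr^\nu\qquad(\lambda\le r\le1).
\]
Then $\cE(r)\le C\big(r^\gamma+(\lambda/r)^\gamma+Qr^\nu\big)$ for $\lambda\le r\le1$.
\end{lem}

\begin{proof}
Let $U_L=\{2^{-L}<|z|<2^{L+1}\}$. We first choose $L$ by a linear argument. Consider a real harmonic function $\phi$ and a harmonic spinor $\psi$ on $U_L$, with values in $\R^K$ and $\C^2\otimes\R^K$. Suppose that $\cE(2^j)\le1$ for $|j|\le L$, and that $\cP(1)=0$.

The functions $V,a,b$ are holomorphic. By the mean value inequality, $|z||V|+|z|^{1/2}|\psi|\le C$ for $2^{1-L}\le|z|\le2^L$. Cauchy's estimates for the Laurent coefficients then give, on $A_1$,
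\[
V=\ell/z+O(2^{-L}),\qquad|\psi|+|\nabla\psi|=O(2^{-L/2}),\qquad|\ell|\le C .
\]
The vector $\ell$ is real, because $\phi$ is real and single valued. Hence
\[
0=\cP(1)=-4\pi|\ell|^2+O(2^{-L}),
\]
and so $\cE(1)\le C2^{-L/2}$. The constant does not depend on $L$, $p$ or $q$. We fix $L\ge3$ so that $C2^{-L/2}<1/2$.

We claim that an approximate Dirac-harmonic map on $U_L$ for which $m=\max_{|j|\le L}\cE(2^j)$ is small enough satisfies
\begin{equation}\label{three}
\cE(1)\le\tfrac12m+C\big(|\cP(1)|^{1/2}+\delta(U_L)\big).
\end{equation}
Otherwise there is a sequence with $m_k\to0$ that violates \eqref{three} with $C=k$. Let $c_k$ be the mean value of $\phi_k$. By Lemma \ref{eps}, the pairs $((\phi_k-c_k)/m_k,\psi_k/m_k)$ are bounded in $W^{2,p_0}_{loc}\times W^{1,q_0}_{loc}$. A subsequence converges weakly there, and strongly in $W^{1,2}_{loc}\times L^4_{loc}$. By \eqref{FG} the limit is harmonic. It satisfies $\cE(2^j)\le1$, $\cP(1)=0$ and $\cE(1)\ge1/2$. This contradicts the choice of $L$.

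Finally, let $f(r)=r^\gamma+(\lambda/r)^\gamma+Qr^\nu$ and $S=\sup_{[\lambda,1]}\cE/f<\infty$. For $|j|\le L$ we have $f(2^jr)\le\sqrt2f(r)$. If $2^L\lambda\le r\le2^{-L}$, then \eqref{three} at scale $r$ gives $\cE(r)\le(S/\sqrt2+C)f(r)$. For the remaining $r$ we have $f(r)\ge1/\sqrt2$ and $\cE(r)\le1$. Thus $S\le\max\{\sqrt2,\,S/\sqrt2+C\}$, and $S\le C$.
\end{proof}

We fix $0<\epsilon_*\le\epsilon_0/2$ with $\epsilon_*^{1/2}+\epsilon_*^{1/4}\le\epsilon_1$. The next result removes the smallness assumption from Lemma \ref{local}.

\begin{prop}[Pohozaev type estimate]\label{poho}
For every $\Lambda$ there are $\kappa\in(0,1]$ and $C$ with the following property. If $E(\phi,\psi;D_r(x))\le\Lambda$ and $\delta:=r^\alpha\delta(D_r(x))\le1$, then
\[
|\cT(X)|\le C\delta^\kappa\|\nabla X\|_{L^\infty}\qquad\text{for all }X\in C^1_c(D_{r/2}(x)).
\]
\end{prop}

\begin{proof}
The statement is scale invariant. By \eqref{crude} it is trivial when $\delta$ lies between two positive constants. So the bound $1$ may be replaced by any constant, and in the proof we may assume that $\delta$ is small.

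For $\Lambda\le\epsilon_0$ this is Lemma \ref{local}. Let $\Lambda>\epsilon_0$, and assume the statement for $\Lambda-\epsilon_*$ with exponent $\kappa$. By scaling and a partition of unity, it suffices to treat fields on $D_8$, with $\delta=\delta(D_8)$, and $X\in C^1_c(D)$. We normalize $\|\nabla X\|_{L^\infty}=1$.

Let $\lambda\le1/2$ be the largest radius such that every disc of radius $\lambda$ in $D_8$ has energy at most $\Lambda-\epsilon_*$. If $\lambda=1/2$, the induction hypothesis and a partition of unity finish the proof. Otherwise there is a disc $D_\lambda(x_0)$ outside which the energy is at most $\epsilon_*$. If $|x_0|\ge3$, we apply Lemma \ref{local} on $D_2$. So let $|x_0|<3$, and translate $x_0$ to $0$. Now the fields are defined on $D_5$, $X\in C^1_c(D_4)$, and
\[
E(\phi,\psi;D_5\setminus D_\lambda)\le\epsilon_* .
\]

The induction hypothesis applies on the discs $D_\lambda(x)$ with $|x|\le2\lambda$. It also applies on the discs $D_{|x|/4}(x)$ with $2\lambda\le|x|\le4$. Choose a partition of unity $\{\vartheta_l\}$ on $D_4$ subordinate to the concentric discs of half the radius. We can arrange that $|\nabla\vartheta_l|\le C/r_l$, where $r_l\ge\lambda/2$ are the radii, and that a bounded number of the $r_l$ lie in each dyadic interval. For $Y\in C^1_c(D_4)$ we have $|Y|\le|Y(0)|+Cr_l\|\nabla Y\|_{L^\infty}$ on the support of $\vartheta_l$. Therefore
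\begin{equation}\label{part}
|\cT(Y)|\le C\sum_l(\delta r_l^\alpha)^\kappa\|\nabla(\vartheta_lY)\|_{L^\infty}\le C\delta^\kappa\Big(\|\nabla Y\|_{L^\infty}+\frac{|Y(0)|}{\lambda}\Big).
\end{equation}
If $\lambda\ge\delta^{\kappa/2}$, we are done with the exponent $\kappa/2$.

Assume that $\lambda<\delta^{\kappa/2}$. Taking $Y=z\eta_r$ in \eqref{part} gives $|\cP(r)|\le C\delta^\kappa$ for $r\le1$. Lemma \ref{neck} with $\nu=0$ yields
\[
\cE(r)\le C\big(r^\gamma+(\lambda/r)^\gamma+\delta^{\kappa/2}\big).
\]
Now fix $r=\delta^{\kappa/4}$, so that $\lambda\le r^2$. Then $\cE(r/2)+\cE(r)+\cE(2r)+\delta\le Cr^\gamma$. By Lemma \ref{eps} there is $c\in N$ such that the blow-up of $(\phi-c,\psi)$ at scale $r$ has norm at most $Cr^\gamma$ in $W^{2,p_0}(A_1)\times W^{1,q_0}(A_1)$. In particular $|\phi-c|\le Cr^\gamma$ on $A_r$.

Let $\pi_N$ be the nearest point projection onto $N$. We cut off the fields inside $D_r$ by setting
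\[
\tilde\phi=\pi_N\big(\phi+\eta_r(c-\phi)\big),\qquad\tilde\psi=(1-\eta_r)\Pi(\tilde\phi)\psi .
\]
This pair is trivial on $D_r$ and equals $(\phi,\psi)$ outside $D_{2r}$. Its energy is at most $\epsilon_*+Cr^{2\gamma}\le\epsilon_0$. By \eqref{FG} and the Sobolev inequality, the errors of its blow-up at scale $r$ are $O(r^\gamma)$ in $L^{p_0}(A_1)\times L^{q_0}(A_1)$. Scaling back, we get
\[
\tilde\delta(D_5)\le\delta+Cr^{\gamma-\alpha}\le Cr^{\gamma/2}.
\]
The two pairs agree on the support of $\db\eta$. So Lemma \ref{local}, applied to $(\tilde\phi,\tilde\psi)$ on $D_4$, gives $|\cT(\eta)|\le Cr^{\gamma/2}$. Using \eqref{part} with $Y=X-X(0)\eta$, we conclude that
\[
|\cT(X)|\le|X(0)||\cT(\eta)|+C\delta^\kappa\le C\delta^{\kappa\gamma/8}.\qedhere
\]
\end{proof}

We now collect the linear facts that we need on $M$. The first is a special case of \cite[Theorem 1.1]{CJSZ}. For $1<r<\infty$ and $k\in L^r(M)$, the problem $\p u=k$, $\cB u=0$ has a unique solution $u=\cS k\in W^{1,r}(M)$, and $\cS:L^r\to W^{1,r}$ is bounded. Clifford multiplication by $\vec n$ exchanges the kernel and the range of $\cB$, and these are orthogonal. Green's formula therefore gives
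\begin{equation}\label{sym}
\int_M\langle\cS k,k'\rangle=\int_M\langle k,\cS k'\rangle\qquad(k,k'\in L^{4/3}).
\end{equation}

\begin{lem}\label{lin}
{\rm(1)} For $2\le m<\infty$ and $1/q_0'=1-1/q_0$, we have
\begin{alignat}{2}
\|d^{-2/m}u\|_{L^m(M)}&\le C\|\nabla u\|_{L^2(M)}&\qquad&(u\in W^{1,2}_0(M)),\label{H1}\\
\|d^{-\alpha}u\|_{L^{q_0'}(M)}&\le C\|u\|_{W^{1,4/3}(M)}&&(u\in W^{1,4/3}(M)).\label{H2}
\end{alignat}

{\rm(2)} Under \eqref{hyp}, the linear part exists and is unique. The differences $w=\phi-\hat\phi$ and $v=\psi-\hat\psi$ satisfy $\Delta w=\cF$, $v=\cS\cG$ and $\|w\|_{W^{1,2}}+\|v\|_{W^{1,4/3}}\le C$.

{\rm(3)} If $\psi\in L^4$ and $\p\psi\in L^{4/3}$, then $\cB\psi$ is defined in $W^{-1/4,4}(\partial M)$. Its norm is equivalent to $\|\psi-\cS\p\psi\|_{L^4(M)}$.
\end{lem}

\begin{proof}
(1) For $m=2$, \eqref{H1} is Hardy's inequality. The general case follows by summing the Sobolev inequality for the metric $d^{-2}g$ over a cover by unit balls of bounded overlap. For \eqref{H2}, note that $1/q_0'=1/4+\alpha/2$. Hence $W^{1,4/3}\subset W^{\alpha,q_0'}$ and $\alpha q_0'<1$. The fractional Hardy inequality $\|d^{-\alpha}u\|_{L^r}\le C\|u\|_{W^{\alpha,r}}$ holds for all $u\in W^{\alpha,r}$ when $\alpha r<1$ \cite[Theorem 1.4.4.3]{Gr}. This gives \eqref{H2}.

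(2) By \eqref{H1} with $m=p/(p-1)$, we have $\|\tau\|_{W^{-1,2}}\le C$. Hence $\|\cF\|_{W^{-1,2}}\le C$. Also $\|\cG\|_{L^{4/3}}\le C$ by \eqref{FG}. We solve $\Delta w=\cF$ in $W^{1,2}_0$ and put $v=\cS\cG$.

(3) For $u\in W^{1,4/3}$ with $\cB u=0$, put
\[
I(u)=\int_M\langle\p\psi,u\rangle-\langle\psi,\p u\rangle .
\]
This functional vanishes on $W^{1,4/3}_0$, so it depends only on $u|_{\partial M}\in W^{1/4,4/3}(\partial M)$. For smooth $\psi$ it equals $\int_{\partial M}\langle\vec n\cdot\cB\psi,u\rangle$, and we use this formula to define $\cB\psi$ in general. By \eqref{sym},
\[
\int_M\langle\psi-\cS\p\psi,k\rangle=-I(\cS k)\qquad(k\in L^{4/3}).
\]
The map $k\mapsto\cS k|_{\partial M}$ is bounded from $L^{4/3}$ onto the $W^{1/4,4/3}$ sections of $\ker\cB$. The equivalence of the norms follows from the open mapping theorem.
\end{proof}

We end the section with a Liouville theorem. For smooth fields, part (2) is \cite[Theorem 1.4]{JLZflow}, and the vanishing of the full trace is an observation from \cite{CJSZ}.

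\begin{lem}\label{liou}
Let $\psi\in L^4(\R^2_+)$, $\nabla\psi\in L^{4/3}(\R^2_+)$ and $\cB\psi=0$.
\begin{itemize}
\item[(1)] If $\p\psi=0$, then $\psi=0$.
\item[(2)] If $(\phi,\psi)$ is a Dirac-harmonic map of finite energy, and $(\phi-c)/y\in L^2$ for a constant $c$, then $(\phi,\psi)$ is trivial.
\end{itemize}
In particular, linear parts on $\R^2_+$ are unique.
\end{lem}

\begin{proof}
By \eqref{cliff}, the boundary condition reads $\bar b=\pm ia$ on $\R$. In case (1), the formula $a(z)=\mp i\,\overline{b(\bar z)}$ extends $a$ to an entire function in $L^4(\C)$. Hence $a=b=0$.

In case (2), the function $(a,b)$ is holomorphic by \eqref{cx}. It lies in $L^2$, its gradient lies in $L^1$, and it equals $\mp i|a|^2$ on $\R$. By Stokes' theorem,
\[
\int_\R|a|^2\eta_R\le C\int_{\R^2_+}|a||b||\nabla\eta_R|\le C\|\psi\|^2_{L^4(\R^2_+\setminus D_R)}\to0\qquad(R\to\infty).
\]
So $\psi$ has zero trace. Extended by zero, $a$ solves $\db a=-\omega_{\bar z}a$ on $\C$, with $\omega\in L^2$.

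Suppose that $a=0$ for $y<y_0$. Choose $y_1>y_0$ so that $\omega$ has small $L^2$ norm on the strip $y_0<y<y_1$. For $k>0$, the function $u=e^{ik(z-iy_1)}a$ lies in $L^4$, and
\[
\|u\|_{L^4}\le C\|\omega u\|_{L^{4/3}}\le\tfrac12\|u\|_{L^4}+C\|\omega\|_{L^2}\|a\|_{L^4}.
\]
Since $|u|=e^{k(y_1-y)}|a|$, letting $k\to\infty$ shows that $a=0$ for $y<y_1$. The width $y_1-y_0$ can be chosen independently of $y_0$. Thus $a=0$, and likewise $b=0$.

After a conformal change, $\phi$ is now a weakly harmonic map in $W^{1,2}(D,N)$ with constant trace. Such a map is smooth up to the boundary \cite{Qing}, and it is therefore constant \cite{Lemaire}.
\end{proof}

\section{Energy identity}

We first treat the interior. In the next theorem the fields may be defined on domains that exhaust $U$.

\begin{thm}\label{int}
Let $U$ be $M^\circ$, $\R^2_+$ or $\C$. Let $(\phi_n,\psi_n)$ be approximate Dirac-harmonic maps on $U$ of bounded energy, with $\sup_n\delta_n(U')<\infty$ for every $U'\Subset U$. A subsequence converges weakly to an approximate Dirac-harmonic map $(\phi,\psi)$, whose errors are the weak limits of the errors. Moreover, there are finitely many nontrivial Dirac-harmonic spheres $(\sigma^i,\xi^i)$, which are weak limits of blow-ups with centres $y^i_n\to y^i\in U$ and scales $\lambda^i_n\to0$, with the following properties.
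\begin{itemize}
\item[(1)] For every open $U'\Subset U$ that contains all the $y^i$,
\[
E(\phi_n;U')\to E(\phi;U')+\sum_iE(\sigma^i),\qquad E(\psi_n;U')\to E(\psi;U')+\sum_iE(\xi^i).
\]
\item[(2)] $\phi_n-\phi-\sum_i\sigma^i_n\to0$ locally uniformly in $U$.
\item[(3)] The set $\phi(U)\cup\bigcup_i\sigma^i(S^2)$ is connected.
\end{itemize}
\end{thm}

\begin{proof}
Pass to a subsequence along which the fields and the errors converge weakly, and the energy densities converge to a measure $\mathfrak m$. Near a point with $\mathfrak m(\{x\})<\epsilon_0$, Lemma \ref{eps} gives strong convergence in $(W^{1,2}\cap C^0)\times L^4$. So the limit solves \eqref{system} away from finitely many concentration points. It solves \eqref{system} across these points too, because a point has zero capacity for $W^{1,2}$ and for $W^{1,4/3}$. In particular $\phi$ is continuous, by Lemma \ref{eps}. For the same reason, a Dirac-harmonic map of finite energy on $\C$ extends to a weak solution on $S^2$, and weak solutions are smooth \cite{WX}.

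We construct the bubbles as in \cite[Section 2]{WWZ}. We prove the theorem for sequences all of whose atoms have mass at most $k\epsilon_*/2$, by induction on $k$. For $k=1$ there is no concentration point. For the induction step, let $0$ be a concentration point of mass $m$. After a fixed rescaling, we may assume that $\mathfrak m(\overline{D_8}\setminus\{0\})<\epsilon_*/2$ and $\delta_n(D_8)\le1$.

Let $D_{\lambda_n}(y_n)\subset D_8$ be a disc of least radius with energy $m-\epsilon_*/2$. Then $y_n\to0$ and $\lambda_n\to0$. For large $n$, the energy on $D_8\setminus D_{\lambda_n}(y_n)$ is at most $\epsilon_*$. The blow-ups with centre $y_n$ and scale $\lambda_n$ have errors that tend to zero locally, and all their atoms have mass at most $m-\epsilon_*/2$. So the induction hypothesis applies to them on $\C$. It gives a limit $(\sigma^0,\xi^0)$, which is a possibly trivial Dirac-harmonic sphere, and finitely many further spheres.

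It remains to estimate the neck. We centre the annuli at $y_n$. Proposition \ref{poho} on $D_{4r}(y_n)$ gives $|\cP_n(r)|\le Cr^{\alpha\kappa}$ for $r\le1$. Lemma \ref{neck} with $\nu=\alpha\kappa/2$ then gives
\[
\cE_n(r)\le C\big(r^\nu+(\lambda_n/r)^\nu\big)\qquad(\lambda_n\le r\le1).
\]
By Lemma \ref{eps}, the oscillation of $\phi_n$ on $A_r$ obeys the same bound for $2\lambda_n\le r\le1/2$. Sum over the dyadic annuli in $Z_n=D_{1/R}(y_n)\setminus D_{R\lambda_n}(y_n)$. We obtain
\begin{equation}\label{neckest}
E(\phi_n,\psi_n;Z_n)+\operatorname{osc}_{Z_n}\phi_n\le CR^{-\nu}.
\end{equation}

Outside $D_{1/R}(y_n)$ the convergence is strong. On $D_{R\lambda_n}(y_n)$ we use the induction hypothesis. Letting $n\to\infty$ and then $R\to\infty$, we obtain (1) near $0$, where $(\sigma^0,\xi^0)$ is added to the list of spheres if it is nontrivial.

The oscillation bound in \eqref{neckest} gives $\sigma^0(\infty)=\phi(0)$, and (3) follows. It also gives (2) on $D_{R\lambda_n}(y_n)$, by the induction hypothesis and the continuity of $\phi$. On $Z_n$, the function $\phi_n-\phi$ and each $\sigma^i_n$ are uniformly small when $R$ and $n$ are large. This proves (2).
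\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Write $w_n=\phi_n-\hat\phi_n$ and $v_n=\psi_n-\hat\psi_n$. The measures
\[
\mu_n=\Big(|\nabla\phi_n|^2+|\psi_n|^4+|d^{\,2-\frac2p}\tau_n|^p+|d^{\,\frac32-\frac2q}h_n|^q\Big)\,dvol
\]
have bounded mass. We may assume that $E(\phi_n)$, $E(\psi_n)$, $E(\hat\phi_n)$ and $E(\hat\psi_n)$ converge. For $j=0$, the ``blow-up at $x^0_n$'' means the field itself on $M^\circ$, and $(\beta^0,\zeta^0)=(\phi,\psi)$. We write $B^j_R$ for the ball $B_R(x^j_n)$ in the blown-up coordinate. For large $n$ it does not depend on $n$.

\medskip
\noindent\textbf{Claim 1.} \emph{After passing to a subsequence, there are at most countably many sequences $x^j_n$, $j\ge1$, with $\varrho(x^j_n,x^k_n)\to\infty$ for all $0\le j<k$, such that}
\[
\theta(J,R):=\limsup_{n\to\infty}\ \sup_{x\in W_n(J,R)}\mu_n(B_1(x))\to0\qquad\text{as }J,R\to\infty .
\]

Suppose that $x^0_n,\dots,x^J_n$ have been chosen, and let $m_J=\lim_{R\to\infty}\theta(J,R)$. If $m_J=0$, we stop. Otherwise, along a subsequence, there are $R_n\to\infty$ and $x^{J+1}_n\in W_n(J,R_n)$ with $\mu_n(B_1(x^{J+1}_n))\ge m_J/2$. Since $\varrho(x^0,x_n^{J+1})\to\infty$, we have $d(x^{J+1}_n)\to0$. Any finite number of the balls $B_1(x^j_n)$ are disjoint for large $n$, so $\sum_Jm_J<\infty$. Passing to a subsequence does not increase $\theta$. Hence a diagonal subsequence proves the claim.

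\medskip
The hypothesis \eqref{hyp} is invariant under boundary blow-ups, and it bounds $\delta$ on each $B^j_R$. So we may apply Theorem \ref{int} to the blow-ups at $x^j_n$, for each $j\ge0$, and take a diagonal subsequence again. We obtain limits $(\beta^j,\zeta^j)$, and finitely many spheres for each $j$.

The energies of all these spheres add up to at most $\Lambda$, and each exceeds $\epsilon_0$. So there are finitely many spheres in all. Viewed in $M$, they satisfy $\lambda^i_n=o(d(y^i_n))$. If the errors are bounded in $L^p(M)\times L^q(M)$, the blown-up errors for $j\ge1$ are locally $O(d(x^j_n)^\alpha)$. In that case $(\beta^j,\zeta^j)$ is Dirac-harmonic.

\medskip
\noindent\textbf{Claim 2.} \emph{For each $j\ge0$, the blow-ups of $(\hat\phi_n,\hat\psi_n)$ at $x^j_n$ converge to $(\hat\beta^j,\hat\zeta^j)$, strongly in $(W^{1,2}\cap C^0)\times L^4$ on every $B^j_R$.}

\smallskip
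The norms in \eqref{class} are invariant under boundary blow-ups. By Lemma \ref{lin}, they are bounded for $(w_n,v_n)$. So every weak limit $(w,v)$ of the blow-ups of $(w_n,v_n)$ satisfies \eqref{class}. Here the condition $\cB v=0$ passes to the limit because the trace is weakly continuous on $W^{1,4/3}$.

The equations in \eqref{linear} also pass to the limit. Hence $(\beta^j-w,\zeta^j-v)$ is the linear part of $(\beta^j,\zeta^j)$, which therefore exists. By \eqref{linear} and interior estimates, the blow-ups of $(\hat\phi_n,\hat\psi_n)$ are bounded in $W^{2,p_0}_{loc}\times W^{1,q_0}_{loc}$. The compact Sobolev embeddings finish the proof of the claim.

\medskip
\noindent\textbf{Claim 3.} \emph{Let $W=W_n(J,R)$, and suppose that $\mu_n(B_1(x))\le\theta\le\min\{1,\epsilon_0\}$ for all $x\in W$. Then}
\begin{equation}\label{NL}
\|d^\alpha\cF_n\|_{L^{p_0}(W)}+\|d^\alpha\cG_n\|_{L^{q_0}(W)}\le C\theta^{\alpha/2},
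\end{equation}
\emph{where $C$ does not depend on $n$, $J$ or $R$.}

\smallskip
Cover $W$ by balls $B_{1/2}(x_l)$, $x_l\in W$, such that the balls $B_1(x_l)$ have bounded overlap. Lemma \ref{eps} at scale $d(x_l)$ gives
\[
\|d^\alpha\nabla\phi_n\|_{L^s(B_{1/2}(x_l))}\le C\big(\mu_n(B_1(x_l))^{1/2}+\mu_n(B_1(x_l))^{1/p}\big)\le C\mu_n(B_1(x_l))^{1/2},
\]
because $p\le2$. Raise this to the power $s$ and sum over $l$. We get
\[
\|d^\alpha\nabla\phi_n\|_{L^s(W)}\le C\theta^{\frac12-\frac1s}=C\theta^{\alpha/2}.
\]
Now $1/p_0=1/s+1/2$ and $1/q_0=1/s+1/4$. So \eqref{NL} follows from \eqref{FG} and H\"older's inequality.

\smallskip
Combining \eqref{NL} with \eqref{H1} for $m=2/\alpha$, and with \eqref{H2}, we obtain
\begin{equation}\label{dual}
\int_W|\cF_n||u|\le C\theta^{\alpha/2}\|\nabla u\|_{L^2},\qquad\int_W|\cG_n||u'|\le C\theta^{\alpha/2}\|u'\|_{W^{1,4/3}}
\end{equation}
for all $u\in W^{1,2}_0(M)$ and $u'\in W^{1,4/3}(M)$.

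\medskip
\noindent\textbf{Claim 4.} \emph{$\Xi(J,R)\to0$ as $J,R\to\infty$.}

\smallskip
The function $\Xi$ is nonincreasing in both variables. Given a small $\theta>0$, use Claim 1 to fix $J$ and $R$ with $\theta(J,R)<\theta$. Put $W=W_n(J,R)$. Then \eqref{NL} and \eqref{dual} hold for large $n$.

We first estimate $w_n$. For $\varepsilon>0$ let
\[
\vartheta=\min\{1,\ \varepsilon\,\varrho(\cdot,M^\circ\setminus W)\}.
\]
This function vanishes outside $W$, equals $1$ on $W_n(J,R+1/\varepsilon)$, and satisfies $|\nabla\vartheta|\le\varepsilon/d$. We test $\Delta w_n=\cF_n$ with $\vartheta^2w_n$. This is justified by \eqref{dual}, after approximating $w_n$ in $W^{1,2}_0$ by compactly supported functions. With Hardy's inequality we get
\[
\int_M|\nabla(\vartheta w_n)|^2=-\int_M(\cF_n,\vartheta^2w_n)+\int_M|\nabla\vartheta|^2|w_n|^2\le C\big(\theta^{\alpha/2}+\varepsilon^2\big).
\]
Thus $\nabla w_n$ and, by Hardy's inequality again, $w_n/d$ have $L^2$ norm at most $C(\theta^{\alpha/4}+\varepsilon)$ on $W_n(J,R+1/\varepsilon)$. The interior $W^{2,p_0}$ estimate at scale $d(x)$ gives, for any function $u$,
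\begin{equation}\label{sup}
|u(x)|\le C\big(\|u/d\|_{L^2(B_1(x))}+\|d^\alpha\Delta u\|_{L^{p_0}(B_1(x))}\big).
\end{equation}
Together with \eqref{NL}, this shows that $|w_n|\le C(\theta^{\alpha/4}+\varepsilon)$ on $W_n(J,R+1/\varepsilon+1)$.

We estimate $v_n=\cS\cG_n$ by duality. Let
\[
\ell=\lim_{R'\to\infty}\limsup_{n\to\infty}\|v_n\|_{L^4(W_n(J,R'))}.
\]
Along a subsequence there are $R_n\to\infty$ and spinors $k_n$ that vanish outside $W_n(J,R_n)$, with $\|k_n\|_{L^{4/3}}\le1$ and $\int\langle v_n,k_n\rangle\to\ell$. The spinors $u_n=\cS k_n$ are bounded in $W^{1,4/3}$. By \eqref{sym} and \eqref{dual},
\begin{equation}\label{spin}
\Big|\int_M\langle v_n,k_n\rangle\Big|=\Big|\int_M\langle\cG_n,u_n\rangle\Big|\le C\theta^{\alpha/2}+C\sum_{j\le J}\|u_n\|_{L^4(B_R(x^j_n))}.
\end{equation}
Fix $j\le J$. On $B_{R_n}(x^j_n)$ we have $\p u_n=0$. So a subsequence of the blow-ups of $u_n$ at $x^j_n$ converges locally uniformly to a harmonic spinor $u$, with $u\in L^4$, $\nabla u\in L^{4/3}$ and $\cB u=0$. This limit vanishes: for $j\ge1$ by Lemma \ref{liou}(1), and for $j=0$ by uniqueness on $M$. Hence the sum in \eqref{spin} tends to $0$, and $\ell\le C\theta^{\alpha/2}$.

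Since $\theta$ and $\varepsilon$ are arbitrary, the claim is proved.

\medskip
We can now prove the identities. Take $J$ and $R$ so large that every sphere is centred in one of the balls $B_{R-1}(x^j_n)$, $j\le J$. For large $n$ the balls $B_R(x^j_n)$, $j\le J$, are disjoint. On them we use Theorem \ref{int}(1) and Claim 2. On their complement $W_n$, H\"older's inequality gives
\[
|E(\phi_n;W_n)-E(\hat\phi_n;W_n)|\le C\|\nabla w_n\|_{L^2(W_n)},\qquad|E(\psi_n;W_n)-E(\hat\psi_n;W_n)|\le C\|v_n\|_{L^4(W_n)}.
\]
Therefore
\[
\Big|\lim_{n\to\infty}\big(E(\phi_n)-E(\hat\phi_n)\big)-\sum_iE(\sigma^i)-\sum_{j=0}^J\big(E(\beta^j;B^j_R)-E(\hat\beta^j;B^j_R)\big)\Big|\le C\,\Xi(J,R),
\]
and the same holds for the spinors. The disjointness of the balls also gives
\[
\sum_j\big(E(\beta^j,\zeta^j)+E(\hat\beta^j,\hat\zeta^j)\big)\le\sup_n\big(E(\phi_n,\psi_n)+E(\hat\phi_n,\hat\psi_n)\big)<\infty .
\]
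Let $R\to\infty$ and then $J\to\infty$. We obtain \eqref{id1} and \eqref{id2}, with $\lim_nE(\hat\phi_n)-E(\hat\phi)$ and $\lim_nE(\hat\psi_n)-E(\hat\psi)$ as the last terms.

By Claim 2 for $j=0$, $\hat\phi_n\rightharpoonup\hat\phi$ in $W^{1,2}$, and we may assume that $\hat\psi_n\to\hat\psi$ almost everywhere. So the first of these terms equals $\lim_nE(\hat\phi_n-\hat\phi)$. The second equals $\lim_nE(\hat\psi_n-\hat\psi)$ by the Brezis--Lieb lemma \cite{BL}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{crit}}]
Assume (a). Theorem \ref{int}(1), applied on disjoint balls, gives for each $j\ge1$
\[
\lim_{n\to\infty}E(\phi_n,\psi_n)\ge E(\phi,\psi)+\sum_iE(\sigma^i,\xi^i)+E(\beta^j,\zeta^j).
\]
So every $(\beta^j,\zeta^j)$ is trivial, and hence equal to its linear part. The last terms in \eqref{id1} and \eqref{id2} must then vanish. This is (b).

Assume (b). Then the energy of $(\hat\phi_n,\hat\psi_n)$ on the shrinking balls $B_R(x^j_n)$, $j\ge1$, tends to zero. By Claim 2, $\hat\beta^j$ is constant and $\hat\zeta^j=0$. By \eqref{linear} and \eqref{class}, the pair $(\beta^j,\zeta^j)$ satisfies the hypotheses of Lemma \ref{liou}(2), so it is trivial. Now \eqref{id1} and \eqref{id2} reduce to (a).

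Next, write
\[
\hat\phi_n-\hat\phi=H_n+u_n,
\]
where $H_n$ is the harmonic extension of $(\phi_n-\phi)|_{\partial M}$, and $u_n\in W^{1,2}_0$ solves $\Delta u_n=\tau_n-\tau$. The gradients of $H_n$ and $u_n$ are orthogonal in $L^2$. Suppose that the errors are bounded in $L^p(M)\times L^q(M)$. Then $u_n\to0$ in $W^{1,2}$ and $\cS(h_n-h)\to0$ in $L^4$, by compact embedding. Moreover,
\[
\hat\psi_n-\hat\psi=\big[(\psi_n-\psi)-\cS\p(\psi_n-\psi)\big]+\cS(h_n-h).
\]
The trace theorem and Lemma \ref{lin}(3) now show that (b) is equivalent to (c).

We turn to \eqref{noneck}, assuming (a) and (b) but only the weighted bounds \eqref{hyp}. Let $w=\phi-\hat\phi$. We first show that
\begin{equation}\label{rho}
\rho_n:=w_n-w-\sum_i\sigma^i_n\to0\qquad\text{uniformly on }M^\circ .
\end{equation}
Take $J$ and $R$ so large that every sphere is centred in one of the balls $B_{R-1}(x^j_n)$, $j\le J$. We make two observations.

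First, $|\sigma^i_n(x)|\le C\lambda^i_n/\operatorname{dist}(x,y^i_n)$. If $\varrho(x,y^i_n)\ge1$, then $\operatorname{dist}(x,y^i_n)\ge d(y^i_n)/2$. So $\sigma^i_n\to0$ uniformly outside the ball $B_R(x^j_n)$ that contains its centre.

Second, a fixed point $x$ with $\varrho(x,x^0)\ge R$ lies in $W_n(J,R)$ for large $n$, and $w_n(x)\to w(x)$. Hence $|w(x)|\le\Xi(J,R)$. In particular $w(x)\to0$ as $d(x)\to0$.

By Theorem \ref{int}(2) and Claim 2, $\rho_n\to0$ uniformly on $B_R(x^0)$. For the same reasons, on $B_R(x^j_n)$ with $j\ge1$ the blow-up of $\rho_n$ converges uniformly to $\beta^j-\hat\beta^j=0$. On $W_n(J,R)$ we have $|\rho_n|\le2\,\Xi(J,R)+o(1)$. This proves \eqref{rho}.

By (b) and orthogonality, $\|\nabla u_n\|_{L^2}\to0$. Hence $\|u_n/d\|_{L^2}\to0$. On each ball $B_{1/2}(x)$, rescaled to unit size, $u_n$ is therefore bounded in $W^{2,p_0}$ and tends to zero in $L^2$, uniformly in $x$. By interpolation, $u_n\to0$ uniformly. Finally,
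\[
\phi_n-\phi-\sum_i\sigma^i_n=\rho_n+u_n+H_n,
\]
and $\sup_{M^\circ}|H_n|=\|\phi_n-\phi\|_{L^\infty(\partial M)}$ by the maximum principle. This gives \eqref{noneck}.

Suppose in addition that the boundary values are continuous and converge uniformly. The function $\hat\phi$ is the sum of the harmonic extension of $\phi|_{\partial M}$ and the solution in $W^{1,2}_0$ of $\Delta u=\tau$. The latter tends to zero at $\partial M$, by \eqref{sup}. So $\hat\phi$ and $\phi=\hat\phi+w$ are continuous on $M$. Also $\hat\phi_n\to\hat\phi$ uniformly. For $j\ge1$, the constant $\beta^j=\hat\beta^j$ therefore equals $\lim_n\hat\phi(x^j_n)$, which lies in $\phi(\partial M)$. By Theorem \ref{int}(3), this point and the images of the spheres found at $x^j_n$ form a connected set. The same holds for $\phi(M^\circ)$ and the spheres with $j=0$. Hence $\phi(M)\cup\bigcup_i\sigma^i(S^2)$ is connected.
\end{proof}

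\begin{proof}[\textbf{Proof of Corollary \ref{fixed}}]
We may assume that $p\le2$, so that \eqref{hyp} holds. Both traces pass to the weak limit; for $\cB\psi_n$ this follows from the formula for $I$ in Lemma \ref{lin}(3). So $(\phi,\psi)$ has the same boundary data as $(\phi_n,\psi_n)$. Thus (c) holds, and the boundary term in \eqref{noneck} vanishes.
\end{proof}

\end{document}
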